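# Scattering by finely-layered and periodic obstacles: sharp frequency-explicit bounds and homogenization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Helmholtz equation at wavenumber $k$ in the presence of a penetrable obstacle with bounded measurable coefficients. For coefficients that are monotone in one direction, Chaumont-Frelet and Spence bounded the solution operator by $O(k^3)$ and left open whether this is sharp. We show that it is, and determine the worst-case norm at every frequency up to absolute constants. We then consider obstacles filled with an arbitrary $\varepsilon$-periodic medium. If the obstacle is convex and the effective medium is faster than its surroundings, we prove the nontrapping bound $O(k)$ whenever $k\varepsilon$ is below a fixed constant. The same holds for star-shaped obstacles under the usual sign conditions on the effective coefficients. In both cases homogenization is accurate when $k^3\varepsilon^2$ is small. We show that neither range can be enlarged.

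## 1. Introduction

### 1.1. The transmission problem

Let $d\in\{2,3\}$, $0<R_0<R$, $B_R=\{|x|<R\}$ and $\Gamma_R=\partial B_R$. The coefficients $A$ (a real symmetric matrix) and $n$ (a real scalar) are bounded, measurable and uniformly positive, with $I-A$ and $1-n$ supported in $B_{R_0}$. Let $\mathrm{DtN}_k$ be the Dirichlet-to-Neumann map on $\Gamma_R$ for outgoing solutions of $\Delta u+k^2u=0$. Given $F\in(H^1(B_R))'$, we seek $u\in H^1(B_R)$ with
$$
b(u,w):=\int_{B_R}\big(A\nabla u\cdot\nabla\bar w-k^2nu\bar w\big)-\langle \mathrm{DtN}_ku,w\rangle=F(w)\quad\text{for all }w\in H^1(B_R). \tag{1.1}
$$
If $F(w)=\int f\bar w$ with $f\in L^2(B_R)$, we say that $u$ has *data* $f$. Put $\|u\|_{H^1_k}^2=\|\nabla u\|_{L^2}^2+k^2\|u\|_{L^2}^2$. We denote by $C_{\rm sol}$ the norm of $F\mapsto u$ from $(H^1_k(B_R))'$ to $H^1_k(B_R)$, with $C_{\rm sol}=\infty$ if (1.1) is ill-posed.

### 1.2. Main result I: the sharp bound for monotone coefficients

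#### 1.2.1. Statement of the result

**Condition 1.1.**

(a) On almost every line parallel to the $x_d$-axis, $A$ is nonincreasing (as a quadratic form) and $n$ is nondecreasing as $x_d$ moves away from $0$ in either direction.

(b) $A_{d\ell}=0$ for $\ell<d$.

This condition implies $A\succeq I$ and $n\le1$. Chaumont-Frelet and Spence [CS, Theorems 1.4 and 1.5] proved that there are absolute constants $C_{\rm wave},C_1$ with the following property. If Condition 1.1 holds and $kR_0\ge C_{\rm wave}$, then (1.1) is well-posed and
$$
\|u\|_{H^1_k(B_R)}\le C_1(1+kR_0)kR^2\|f\|_{L^2(B_R)}. \tag{1.2}
$$
They deduced that $C_{\rm sol}\le Cn_{\min}^{-1}(kR)^2(1+kR_0)$.

**Theorem 1.2 (Sharp bound).** There are absolute constants $c,C>0$ such that the following hold for all $R>R_0>0$.

1. For every $k>0$ and all $A,n$ satisfying Condition 1.1, $\;C_{\rm sol}\le C\big(1+kR+(kR_0)^3\big)$.
2. For every $k>0$ there is an $n$ with $1/16\le n\le1$ such that $(I,n)$ satisfies Condition 1.1 and $C_{\rm sol}\ge c\big(1+kR+(kR_0)^3\big)$.
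3. There is a single such $n$ for which $C_{\rm sol}\ge c(k_jR_0)^3$ along a sequence $k_j\to\infty$.
4. If $d=3$, there are fixed $A,n$ satisfying Condition 1.1(a) for which $C_{\rm sol}\ge e^{ck_jR_0}$ along a sequence $k_j\to\infty$.

#### 1.2.2. Discussion

Part 1 is deduced from (1.2). It removes the restriction on $k$ and the factor $n_{\min}^{-1}$, and makes the dependence on $R$ linear. Parts 2 and 3 settle the question of sharpness raised in [CS, §1.2.4]. Part 4 shows that Condition 1.1(b) cannot be dropped when $d=3$; we do not decide this for $d=2$.

The example for Parts 2 and 3 combines a Bragg mirror with the near-total reflection of grazing waves that is exploited in hollow waveguides [MS]. The example for Part 4 is modelled on the Penning trap.

### 1.3. Main result II: periodic obstacles and homogenization

#### 1.3.1. Statement of the results

Let $D$ be a $C^{1,1}$ open set with $\overline D\subset B_R$, boundary $\Gamma$ and outward normal $\nu$. Let $\hat A$ (real symmetric) and $\hat n$ be $\mathbb Z^d$-periodic, bounded, measurable and uniformly positive. Write $\langle\cdot\rangle$ for the mean over a period cell. The correctors $\chi_j$ are the periodic mean-zero solutions of $\nabla\cdot\hat A(e_j+\nabla\chi_j)=0$, and
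$$
A^He_j=\langle\hat A(e_j+\nabla\chi_j)\rangle,\qquad n^H=\langle\hat n\rangle .
$$
The coefficients $(A_\varepsilon,n_\varepsilon)$ equal $(\hat A,\hat n)(x/\varepsilon)$ in $D$, and $(A_0,n_0)$ equal $(A^H,n^H)$ in $D$. Both pairs equal $(I,1)$ outside $D$.

Let $C_\varepsilon$ and $C_H$ be the corresponding values of $C_{\rm sol}$, and let $u_\varepsilon,u_0$ be the solutions with data $f$. By unique continuation, $C_H<\infty$. Define
$$
\mathcal E=\|u_\varepsilon-u_0-\varepsilon\chi_j(\cdot/\varepsilon)\partial_ju_0\|_{H^1_k(D)}+\|u_\varepsilon-u_0\|_{H^1_k(B_R\setminus\overline D)},
$$
$$
S=\|u_0\|_{H^1_k(B_R)}+k^{-1}\|f\|_{L^2(B_R)} .
$$
Repeated indices are summed. In this subsection and in §§4–6 we assume $kR\ge1$. The constants $c,C$, and those implied by $\lesssim$, then depend only on $\hat A$, $\hat n$ and the set $R^{-1}D$.

**Theorem 1.3 (Arbitrary obstacles).**

1. If $k\varepsilon\,C_H\le c$, then $C_\varepsilon\lesssim C_H$.
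2. If $k\varepsilon\le c$ and $C_\varepsilon<\infty$, then
$$
k\|u_\varepsilon-u_0\|_{L^2(B_R)}\lesssim k\varepsilon\,C_\varepsilon S,\qquad \mathcal E\lesssim\big((k\varepsilon)^{1/2}+k\varepsilon\,C_\varepsilon\big)S .
$$

**Theorem 1.4 (Nontrapping bound and error estimate for $k\varepsilon\le c$).** Suppose that $A^H-n^HI$ is positive definite, and that either

- (i) $D$ is convex, or
- (ii) $x\cdot\nu>0$ on $\Gamma$, $A^H\succeq I$ and $n^H\le1$.

If $k\varepsilon\le c$, then (1.1) is well-posed and
$$
C_\varepsilon\lesssim kR, \tag{1.3}
$$
$$
k\|u_\varepsilon-u_0\|_{L^2(B_R)}\lesssim\big(k\varepsilon+(k\varepsilon)^2kR\big)R\|f\|_{L^2(B_R)}, \tag{1.4}
$$
$$
\mathcal E\lesssim\big((\varepsilon/R)^{1/2}+(k\varepsilon)^2kR\big)R\|f\|_{L^2(B_R)} . \tag{1.5}
$$

Only the homogenized coefficients are constrained here. The quantity $R\|f\|_{L^2}$ is the natural size of $\|u_0\|_{H^1_k}$ for a nontrapping problem.

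**Theorem 1.5 (Optimality).** There is a two-valued $\hat n=\hat n(y_1)\le1/4$ such that, for $\hat A=I$, every $D$ and all sufficiently large $kR$, the following hold.

1. There is an absolute constant $\kappa_*$ such that $C_\varepsilon\gtrsim(kR)^2$ when $k\varepsilon=\kappa_*$.
2. If $k\varepsilon\le1$, there is an $f\neq0$ with $k\|u_\varepsilon-u_0\|_{L^2(B_R)}\gtrsim\min\{1,(k\varepsilon)^2kR\}\,R\|f\|_{L^2(B_R)}$.

#### 1.3.2. Discussion of the novelty and context

Fixed-frequency estimates for this problem are due to Cakoni, Guzina and Moskow [CGM]. The first frequency-explicit estimate is [CS, Theorem 1.12]. For $k\varepsilon\le1$ it reads $\mathcal E\lesssim(kR)^3(k\varepsilon)^{1/2}S$. It requires piecewise smooth patterns such that $(A_\varepsilon,n_\varepsilon)$ satisfies Condition 1.1.

Chaumont-Frelet and Kassali [CK] recently treated general Lipschitz patterns, with an impedance condition in place of $\mathrm{DtN}_k$. They show by compactness that $C_*=\sup_\varepsilon C_\varepsilon$ is finite for each $k$, and prove that $\mathcal E\lesssim C_*(k\varepsilon)^{1/2}S$. As they note, the cubic bound of [CS] was the only known frequency-explicit bound on $C_\varepsilon$.

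For the homogenized problem, the bound (1.3) is known in case (ii) [MoS, GPS]. In case (i) it goes back, for smooth strictly convex isotropic obstacles, to [CPV]. If such an obstacle is slower than its surroundings, the homogenized problem is trapping [PV].

A related question is the uniform boundary observability of periodic waves in a bounded domain [LS]. There the best range we know of is $k^3\varepsilon^2\le c$ [HZ] (see also [GWW]), and the range $k\varepsilon\le c$ is conjectured. Lebeau [Le] reached the latter range for interior observation with an oscillating density. We make no claim about the observability problem.

#### 1.3.3. Discussion of the $k$- and $\varepsilon$-dependence

The estimate of [CS] is informative when $k\varepsilon\ll(kR)^{-6}$. Under the same hypotheses, Theorem 1.3 requires only $k\varepsilon\ll(kR)^{-3}$. Under the hypotheses of Theorem 1.4 the requirement becomes $k\varepsilon\ll(kR)^{-1/2}$.

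By Theorem 1.5, this last condition is necessary, and the restriction $k\varepsilon\le c$ in (1.3) cannot be removed. The two obstructions are dispersion [SS] and band-edge concentration [CZ]. We do not claim that Theorem 1.3 is optimal, or that (1.3) holds for every nontrapping homogenized problem.

#### 1.3.4. Summary of the ideas behind the proofs

Theorem 1.3 follows from an $O(\varepsilon)$ operator estimate for a coercive problem, of the type in [ZP, Su], and the duality argument of Schatz [Sc].

For Theorem 1.4 we compare $u_\varepsilon$ with a solution of the homogenized equation with a slightly perturbed right-hand side, as in [KLS], and apply a Morawetz identity. A direct estimate of the perturbation loses a factor $kR$. We avoid this loss in three steps.

- In the bulk of $D$ we replace $\nabla$ in the multiplier by differences along the period lattice. These commute exactly with the oscillating coefficients. Discrete multipliers appear in [IZ] for finite-difference schemes, and lattice differences are used in homogenization in, for example, [AKS].
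- The remaining error is concentrated within a few wavelengths of $\Gamma$. We control it by Cauchy data on $\Gamma$, using a Hardy inequality derived from the convexity of the first Bloch band.
- The Cauchy data are controlled by the contrast between $(A^H,n^H)$ and $(I,1)$.

The error bounds also use the vanishing of the first-order dispersion term for real symmetric coefficients, which is known in the whole space [BS].

## 2. Preliminary results

Except in §3.3, we rescale so that $k=1$. We write $P=-\nabla\cdot A\nabla-n$, $\|\cdot\|_S$ for the norm of $L^2(S)$, and $\|\cdot\|$ when $S$ is the whole domain of definition. Solutions of (1.1) are extended outside $B_R$ as outgoing solutions.

The map $\mathrm{DtN}_k$ is symmetric and has nonpositive real part. Hence
$$
\|w\|_{H^1(B_R)}^2\le C\big(\operatorname{Re}b(w,w)+\|w\|^2\big),\qquad b(u,\bar w)=b(w,\bar u), \tag{2.1}
$$
where $C$ depends only on a lower bound for $A$ and an upper bound for $n$. If $u$ has data $f$, then the imaginary part of (1.1) with $w=u$ gives
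$$
\Big|\operatorname{Im}\int_{\Gamma_R}\bar u\,\partial_ru\Big|\le\|f\|\|u\|. \tag{2.2}
$$

**Lemma 2.1.** If every solution with data $f\in L^2(B_R)$ satisfies $\|u\|\le M\|f\|$, then $C_{\rm sol}\le C(1+M)$, with $C$ depending on the same quantities as in (2.1).

*Proof.* Well-posedness follows from (2.1) and the Fredholm alternative. The solution $z$ with data $f'$ satisfies $\|z\|_{H^1}\le C(1+M)\|f'\|$. If $u$ solves (1.1), then $\int uf'=F(\bar z)$ by symmetry. Thus $\|u\|\le C(1+M)\|F\|$, and (2.1) completes the proof. ∎

The next two identities are of Morawetz type. Both are verified by expanding the divergence.

**Lemma 2.2.** Let $v\in H^2$ and $Pv=h$ on an open set.

(a) Suppose that $A,n$ are constant. Put $Mv=2x\cdot\nabla v+(d-1)v$ and $Q=\operatorname{Re}(\overline{Mv}\,A\nabla v)+x(n|v|^2-A\nabla v\cdot\nabla\bar v)$. Then
$$
\nabla\cdot Q=A\nabla v\cdot\nabla\bar v+n|v|^2-\operatorname{Re}(h\overline{Mv}).
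$$

(b) Suppose that $A=I$, $n=1$, and $\varphi$ is real and smooth. Put $M_\varphi v=2\nabla\varphi\cdot\nabla v+v\Delta\varphi$ and $Q_\varphi=\operatorname{Re}(\overline{M_\varphi v}\,\nabla v)+(|v|^2-|\nabla v|^2)\nabla\varphi-\frac12|v|^2\nabla\Delta\varphi$. Then
$$
\nabla\cdot Q_\varphi=2\nabla^2\varphi\,\nabla v\cdot\nabla\bar v-\tfrac12|v|^2\Delta^2\varphi-\operatorname{Re}(h\overline{M_\varphi v}).
$$

We also use the following inequality; see [CM, Lemma 2.1] or [CS, Lemma 2.5]. If $v$ is an outgoing solution outside $B_R$, is $H^2$ near $\Gamma_R$, and $\alpha\ge d-1$, then
$$
\int_{\Gamma_R}\Big(R\big(|\partial_rv|^2-|\nabla_{\Gamma_R}v|^2+|v|^2\big)+\alpha\operatorname{Re}(\bar v\partial_rv)\Big)\le2R\operatorname{Im}\int_{\Gamma_R}\bar v\,\partial_rv . \tag{2.3}
$$
Together with (2.2), this bounds from above the flux of $Q$ through $\Gamma_R$. It does the same for $Q_\varphi$ if $\nabla\varphi$ is a positive constant multiple of $x$ near $\Gamma_R$.

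## 3. Proof of Theorem 1.2

In this section all constants are absolute.

### 3.1. The upper bound

Let $R_1=\max\{R_0,C_{\rm wave},1\}$. By Lemma 2.1 it suffices to show that $\|u\|\lesssim(R+R_1^3)\|f\|$. Extending $f$ by zero, we may assume $R\ge3R_1$.

Take a cutoff $\psi$ at scale $R_1$ that vanishes on $B_{R_1}$ and equals $1$ outside $B_{2R_1}$. Then $-(\Delta+1)(\psi u)=\psi f-[\Delta,\psi]u$. Lemma 2.2(a), (2.2) and (2.3) give
$$
\|\psi u\|_{H^1(B_R)}^2\lesssim R\|f\|\|u\|_{H^1(B_R)}+\|u\|_{H^1(B_{2R_1})}^2 .
$$
Caccioppoli's inequality gives $\|u\|_{H^1(B_{2R_1})}\lesssim\|u\|_{B_{3R_1}}+\|f\|$. Its constant is absolute, because $A\succeq I$, $n\le1$, and $A=I$ wherever the cutoff varies. Therefore
$$
\|u\|_{H^1(B_R)}\lesssim R\|f\|+\|u\|_{B_{3R_1}}. \tag{3.1}
$$

Now apply (1.2) with the radii $R_1$ and $3R_1$. It gives uniqueness, and also $\|u\|_{B_{3R_1}}\lesssim R_1^3\|f\|$ when $f$ is supported in $B_{3R_1}$. For such $f$, (3.1) yields $\|u\|_{B_R}\lesssim(R+R_1^3)\|f\|$.

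By the symmetry in (2.1), it follows that $\|u\|_{B_{3R_1}}\lesssim(R+R_1^3)\|f\|$ for every $f\in L^2(B_R)$. A second use of (3.1) proves Part 1. ∎

### 3.2. The cubic lower bound

For $(A,n)=(I,1)$, the functions $\Psi(x/R)e^{ix_1}$ with $\Psi\in C_c^\infty(B_1)$ show that $C_{\rm sol}\gtrsim1+R$. It remains to obtain $C_{\rm sol}\gtrsim R_0^3$ for large $R_0$.

Write $x=(x',x_d)$ and $H=R_0/8$. Let $\mathcal C=\{|x'|<H,\ |x_d|<H\}$, and let $\mathcal F$ be the union of its two faces $x_d=\pm H$.

**Lemma 3.1.** Let $A=I$, let $n=n(x')\le3/4$ in $\mathcal C$, and let $n=1$ elsewhere. If the data $f$ are supported in $\mathcal C$, then
$$
\|u\|_{\mathcal F}^2\lesssim\|f\|\|u\|_{H^1(B_{R_0})}+R_0^{-3}\|u\|_{B_{R_0}}^2 .
$$

*Proof.* Let $\varphi_0$ be a regularized maximum of $x_d^2/2$ and $|x|^2-1/8$. It is smooth and convex, equals the first function on $B_{1/4}$, and equals the second near $\Gamma_1$.

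Integrate Lemma 2.2(b) over $B_{R_0}$, with $\varphi=R_0^2\varphi_0(x/R_0)$ and $h=f-(1-n)u$. In $\mathcal C$ we have $\operatorname{Re}(u\overline{M_\varphi u})=\partial_d(x_d|u|^2)$. The term $(1-n)u$ therefore contributes $H\int_{\mathcal F}(1-n)|u|^2$. The Hessian term is nonnegative, and $|\Delta^2\varphi|\lesssim R_0^{-2}$. The result follows from (2.2) and (2.3). ∎

Let $q=1/16$ on $[0,2\pi)$ and $q=1/4$ on $[2\pi,3\pi)$. Extend $q$ periodically to $[0,\infty)$, and then evenly to $\mathbb R$. Let $\phi''+q\phi=0$ with $\phi(0)=1$ and $\phi'(0)=0$. Direct calculation gives $\phi(3\pi)=-1/2$ and $\phi'(3\pi)=0$. Hence $\phi$ and $\phi'$ decay exponentially.

Place a cube of side $2\sqrt H$ and centre $\xi$ inside $\{|x'|<H\}$. For $x'$ in this cube and $|x_d|<H$, put
$$
n=\sum_{j<d}q(x_j-\xi_j)+\Big(\frac{\pi}{2H}\Big)^2 .
$$
In the rest of $\mathcal C$, let $n$ be any function of $x'$ with values in $[1/16,3/4]$, and let $n=1$ outside $\mathcal C$. Condition 1.1 holds. In $\mathcal C$ define
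$$
w=c_w\,\psi(x')\cos\Big(\frac{\pi x_d}{2H}\Big)\prod_{j<d}\phi(x_j-\xi_j),
$$
where $\psi$ is a cutoff adapted to the cube and $c_w$ is chosen so that $\|w\|_{\mathcal C}=1$. Then $\|Pw\|_{\mathcal C}\lesssim e^{-c\sqrt H}\lesssim H^{-3}$ and $\|\partial_dw\|_{\mathcal F}\lesssim H^{-3/2}$.

Let $u$ have data $w\mathbf 1_{\mathcal C}$, and put $M=\|u\|_{H^1(B_{R_0})}\le C_{\rm sol}$. Green's formula and Lemma 3.1 give
$$
1=\int_{\mathcal C}wPu=\int_{\mathcal C}uPw+\int_{\mathcal F}u\,\partial_\nu w\lesssim H^{-3}M+H^{-3/2}M^{1/2}.
$$
Hence $M\gtrsim H^3$, which proves Part 2.

For Part 3, take $k_j=4^j/R_0$. In the original variables the corresponding cubes have sides at most $2^{-j}R_0$. For $j\ge j_0$ they can therefore be placed disjointly in $\{|x'|<R_0/8\}$. This defines a single $n$ to which the argument applies at every $k_j$. ∎

### 3.3. Exponential growth without Condition 1.1(b)

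By scaling we may take $R_0=2$. Use cylindrical coordinates $(r,\theta,t)$, with $t=x_3$ and $s=r-1$. On $T=\{|s|<\frac12,\ |t|<\frac12\}$ define $A_*,n_*$ by
$$
rA_*\nabla u\cdot\nabla\bar u=|\partial_su|^2+|\partial_\theta u|^2+|(\partial_t-4s\partial_\theta)u|^2,\qquad rn_*=1+s^2+t^2 .
$$
Let $(A,n)=(KA_*,n_*/K)$ in $T$ and $(I,1)$ elsewhere, with $K$ so large that $A\succeq I$ and $n\le1$. Since $A_*$ does not depend on $t$, Condition 1.1(a) holds. For $k=K\kappa$, the homogeneous equation in $T$ is
$$
\big(\partial_s^2+\partial_\theta^2+(\partial_t-4s\partial_\theta)^2+\kappa^2(1+s^2+t^2)\big)u=0 .
$$
For $p\in\mathbb N$, substitute $u=\exp\big(ip\theta+2ipst-\gamma(s^2+t^2)/2\big)$. The left-hand side becomes
$$
\big((\gamma^2-4p^2+\kappa^2)(s^2+t^2)+\kappa^2-p^2-2\gamma\big)u .
$$
This vanishes if $\gamma=\sqrt{3p^2+1}-1$ and $\kappa^2=p^2+2\gamma$.

Multiply $u$ by a fixed cutoff that is supported in $T$ and equals $1$ near $s=t=0$. The product has $L^2$ norm $\gtrsim p^{-1/2}$, and solves (1.1) with data of norm $O(e^{-cp})$. Since $k\asymp p$, Part 4 follows. ∎

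## 4. Proof of Theorem 1.3

After rescaling, the period is $\eta=k\varepsilon$, which we take to be small, and the radius is $L=kR\ge1$. We write $P_\eta,b_\eta,u_\eta$ and $P_0,b_0,u_0$ for the two problems, and $p^\eta=p(\cdot/\eta)$ for periodic $p$. Put
$$
\rho=\operatorname{dist}(\cdot,\Gamma),\qquad\Sigma_s=\{\rho<s\},\qquad m=(1+\rho)^{-2}.
$$
The rescaled set $D$ is $C^{1,1}$ uniformly in $L$, and has interior and exterior tangent balls of radius $cL$. In particular, for $s>0$,
$$
\|w\|_{D\cap\Sigma_s}^2+s\|w\|_\Gamma^2\lesssim s\|w\|_{H^1(D)}^2, \tag{4.1}
$$
and likewise on the complement of $D$.

### 4.1. The correctors

The facts in this subsection are standard [Sh, ZP]. By the De Giorgi–Nash theorem and Caccioppoli's inequality, $\chi$ is bounded and $\int_{B(y,s)}|\nabla\chi|^2\lesssim s^{d-2+2\alpha}$ for $s\le1$ and some $\alpha>0$.

Let $p$ be periodic with $|p|\lesssim1+|\nabla\chi|$. Testing the cell equation with $\chi_j^\eta|w|^2$, after extending $w$, gives
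$$
\|p^\eta w\|_D\lesssim\|w\|_D+\eta\|\nabla w\|_D\qquad(w\in H^1(D)). \tag{4.2}
$$
The field $\nabla\Delta^{-1}(p-\langle p\rangle)$ is bounded, as one sees by summing the kernel bound $|y|^{1-d}$ over dyadic shells. Hence, if $w$ is a compactly supported product of two $H^1$ functions,
$$
\Big|\int(p^\eta-\langle p\rangle)w\Big|\lesssim\eta\|\nabla w\|_{L^1}. \tag{4.3}
$$

Let $\mathsf Be_j=\hat A(e_j+\nabla\chi_j)$, so that $\partial_i\mathsf B_{ij}=0$. Define $\sigma_{ilj}=\partial_l\Delta^{-1}(\mathsf B-A^H)_{ij}-\partial_i\Delta^{-1}(\mathsf B-A^H)_{lj}$. These functions are bounded, have mean zero, and satisfy
$$
\partial_l\sigma_{ilj}=\mathsf B_{ij}-A^H_{ij},\qquad\sigma_{ilj}=-\sigma_{lij}.
$$

### 4.2. Homogenization of a coercive problem

Fix a large constant $\Lambda$. Let $a_\eta,a_0$ be the forms of $P_\eta+\Lambda$ and $P_0+\Lambda$ on $H^1(\mathbb R^d)$. Let $G_\eta,G_0$ be the inverses of these operators, and $E=G_\eta-G_0$.

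A *weight* is a bounded positive Lipschitz function $\omega$ with $|\nabla\omega|\le2\omega$; examples are $1$ and $m$. Put
$$
\|w\|_{\omega,1}=\|\omega w\|+\|\omega\nabla w\|,\qquad\|w\|_{\omega,2}=\|w\|_{\omega,1}+\|\omega\nabla^2w\|_{\mathbb R^d\setminus\Gamma}.
$$
We choose $\Lambda$ so that $\operatorname{Re}a(w,\omega^2w)\gtrsim\|w\|_{\omega,1}^2$ for both forms and all weights.

Let $\zeta\in C_c^\infty(D)$ vanish on $\Sigma_\eta$, equal $1$ on $D\setminus\Sigma_{2\eta}$, and satisfy $|\nabla^j\zeta|\lesssim\eta^{-j}$. Given $g\in L^2(\mathbb R^d)$, put
$$
v=G_0g,\qquad V=\zeta\nabla v,\qquad U=v+\eta\chi_j^\eta V_j,
$$
and, on $D$,
$$
X=\mathbf 1_{\Sigma_{3\eta}}(|v|+|\nabla v|)+\eta(|v|+|\nabla v|+|\nabla^2v|).
$$

**Lemma 4.1.** For every weight $\omega$ and every $w\in H^1(\mathbb R^d)$,
$$
\|G_\eta g\|_{\omega,1}+\|v\|_{\omega,2}\lesssim\|\omega g\|, \tag{4.4}
$$
$$
\|\omega X\|_D\lesssim\eta^{1/2}\|\omega g\|,\qquad\|X\|_D\lesssim\eta^{1/2}\|mg\|+\eta\|g\|, \tag{4.5}
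$$
$$
|a_\eta(U,w)-a_0(v,w)|\lesssim\int_DX(|w|+|\nabla w|), \tag{4.6}
$$
$$
\|G_\eta g-U\|_{\omega,1}+\|\omega Eg\|\lesssim\|\omega X\|_D . \tag{4.7}
$$

*Proof.* Coercivity gives the $H^1$ bounds in (4.4). The $H^2$ bound follows by summing, over unit balls, the local regularity estimate for transmission problems [Mc, Theorem 4.20]. Then (4.1) gives (4.5).

In $D$ we have
$$
\hat A^\eta\nabla U-A^H\nabla v=(1-\zeta)(\hat A^\eta-A^H)\nabla v+\eta\chi_j^\eta\hat A^\eta\nabla V_j+(\mathsf B^\eta-A^H)V .
$$
The first two terms are $O(X)$, since $\eta|\nabla V|\lesssim X$. By the antisymmetry of $\sigma$,
$$
\int(\mathsf B^\eta-A^H)V\cdot\nabla\bar w=-\eta\int\sigma_{ilj}^\eta\,\partial_lV_j\,\partial_i\bar w .
$$
Among the zeroth-order terms, $U-v$ and $(1-\zeta)v$ are $O(X)$. The remaining term $\int(\hat n^\eta-n^H)\zeta v\bar w$ is bounded by (4.3). This proves (4.6). Taking $w=\omega^2(G_\eta g-U)$ gives (4.7). ∎

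**Lemma 4.2.** Let $[g]^2=\eta\|mg\|^2+\eta^2\|g\|_{H^1}^2$. Then
$$
\|Eg\|\lesssim\eta\|g\|,\qquad\Big|\int g'Eg\Big|\lesssim[g][g'] . \tag{4.8}
$$

*Proof.* The operator $E$ is real and symmetric. By polarization, it suffices to bound $\int gEg$ for real $g$, first by $C\eta\|g\|^2$ and then by $C[g]^2$. By (4.5), $\|X\|^2$ obeys both bounds.

Write $\theta=U-v$. Expanding $a_\eta(G_\eta g-U,G_\eta g-U)$, which is $O(\|X\|^2)$ by (4.7), gives
$$
\int gEg=2\int g\theta-\big(a_\eta(U,U)-a_0(v,v)\big)+O(\|X\|^2).
$$
Clearly $|\int g\theta|\lesssim\eta\|g\|^2$. Since $\langle\chi\rangle=0$, (4.3) also gives $|\int g\theta|\lesssim\eta\|g\|_{H^1}\|X\|\lesssim[g]^2$.

*Zeroth-order terms.* Up to $O(\|X\|^2)$, the zeroth-order part of $a_\eta(U,U)-a_0(v,v)$ is
$$
-\int(\hat n^\eta-n^H)\zeta v^2+\eta\int\big((\Lambda-\hat n)\chi_j\big)^\eta\,\zeta\,\partial_j(v^2).
$$
The first integral is $O(\eta^2\|\Delta(\zeta v^2)\|_{L^1})=O(\|X\|^2)$, because $\Delta^{-1}(\hat n-n^H)$ is bounded. In the second term, the mean of the periodic factor contributes $O(\eta\int|\nabla\zeta|v^2)$, and (4.3) applies to the rest. Both contributions are $O(\|X\|^2)$.

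*Gradient terms.* In $D$ write $\nabla U=(1-\zeta)\nabla v+W+\eta\chi_j^\eta\nabla V_j$, where $W=(e_j+\nabla\chi_j)^\eta V_j$. The first and third summands are $O(X)$. Applying (4.2) to $V$ times a cutoff gives $\|W\|_{\Sigma_{2\eta}}\lesssim\|X\|$. So, up to $O(\|X\|^2)$, the gradient part is
$$
\int\big(\hat A^\eta W\cdot W-A^HV\cdot V+2\eta\chi_j^\eta\,\hat A^\eta W\cdot\nabla V_j\big).
$$
Since $\partial_l\mathsf B_{li}=0$,
$$
\hat A^\eta W\cdot W-A^HV\cdot V=\big(\partial_l(\sigma_{jli}+\chi_j\mathsf B_{li})\big)^\eta V_iV_j .
$$
After an integration by parts, the gradient part becomes
$$
J=\eta\int p_{ijl}^\eta V_i\,\partial_lV_j,\qquad p_{ijl}=\chi_j\mathsf B_{li}-\chi_i\mathsf B_{lj}-\sigma_{jli}-\sigma_{ilj}.
$$
By (4.2), $|J|\lesssim\eta\|v\|_{H^2(D)}^2+\|X\|^2\lesssim\eta\|g\|^2$. This proves the first bound.

For the second bound, note that $\langle p_{ijl}\rangle$ is antisymmetric in $i,j$, and that $\partial_lV_j-\partial_jV_l=O(|\nabla\zeta||\nabla v|)$. Replace $\partial_lV_j$ by $\partial_jV_l$ and integrate by parts in $x_j$. This shows that $\langle p\rangle$ contributes $O(\|X\|^2)$ to $J$. By (4.3), the rest of $J$ is bounded by a multiple of
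$$
\eta^2\int\big(|\nabla V|^2+|V||\nabla^2V|\big)\lesssim\|X\|^2+\eta^2\int\zeta|\nabla v||\nabla^3v| .
$$
Put $\rho_1=\min\{\rho,1\}$. Interior regularity on balls of radius $\rho_1/2$ gives $\|\rho_1\nabla^3v\|_D\lesssim\|g\|_{H^1}$. Summing (4.1) over dyadic layers gives $\|\zeta\rho_1^{-1}\nabla v\|\lesssim\eta^{-1/2}\|mg\|+\|g\|$. Hence $|J|\lesssim[g]^2$. ∎

### 4.3. Return to the Helmholtz equation

Fix $\vartheta\in C_c^\infty(B_L)$ that equals $1$ within distance $cL$ of $D$ and satisfies $|\nabla^j\vartheta|\lesssim L^{-j}$. If $u$ solves either problem with data $f$, and $P$ is the corresponding operator, put
$$
g[u]=(P+\Lambda)(\vartheta u)=\Lambda\vartheta u+\big(\vartheta f-[\Delta,\vartheta]u\big). \tag{4.9}
$$
By (2.1), $\|g[u]\|\lesssim\|u\|+\|f\|$.

Let $z_0$ solve the homogenized problem with data $f'$. By symmetry, $\int(u_\eta-u_0)f'=(b_0-b_\eta)(u_\eta,\bar z_0)$. This difference of forms involves only $D$, so it equals $(a_0-a_\eta)(\vartheta u_\eta,\vartheta\bar z_0)$. Since $\vartheta u_\eta=G_\eta g[u_\eta]$ and $\vartheta z_0=G_0g[z_0]$,
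$$
\int(u_\eta-u_0)f'=\int g[z_0]\,Eg[u_\eta]. \tag{4.10}
$$
We have $C_H,C_\varepsilon\gtrsim1$, as one sees by taking a compactly supported solution. Thus (4.8) gives $\|u_\eta-u_0\|\lesssim\eta C_H(\|u_\eta\|+\|f\|)$ for every solution $u_\eta$. Part 1 follows by absorption and Lemma 2.1.

Exchanging the roles of $f$ and $f'$ shows that the left-hand side of (4.10) also equals $\int g[u_0]Eg[z_\eta]$. Here $z_\eta$ solves the oscillating problem with data $f'$. Hence $\|u_\eta-u_0\|\lesssim\eta C_\varepsilon S$.

Finally, apply Lemma 4.1 with $g=g[u_0]$, so that $v=u_0$ in $D$. Let $w=u_\eta-u_0-\eta\chi_j^\eta V_j$. By (4.6), $|b_\eta(w,w)|\lesssim\|X\|\|w\|_{H^1}$. By (4.2), $\|\eta(1-\zeta)\chi_j^\eta\partial_ju_0\|_{H^1(D)}\lesssim\|X\|$. Therefore (2.1) gives
$$
\mathcal E\lesssim\|X\|+\|u_\eta-u_0\|. \tag{4.11}
$$
Since $\|X\|\lesssim\eta^{1/2}S$, Part 2 follows. ∎

## 5. Proof of Theorem 1.4

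We keep the notation of §4. The main step is the following estimate.

**Proposition 5.1.** Under the hypotheses of Theorem 1.4, if $\eta\le c$, then every solution $u$ of the oscillating problem with data $f$ satisfies
$$
N:=\|u\|_{H^1(B_L)}+L^{1/2}\|m\vartheta u\|+L\|f\|\lesssim L\|f\| .
$$

*Proof of Theorem 1.4 using Proposition 5.1.* Lemma 2.1 gives (1.3). The proposition also applies to the homogenized problem, which is the case of the constant patterns $A^H,n^H$.

Let $\|f\|=\|f'\|=1$, and split both $g[u_\eta]$ and $g[z_0]$ into the two summands in (4.9). In each case the first summand $g_1$ satisfies $\|g_1\|\lesssim L$ and $[g_1]^2\lesssim\eta L+\eta^2L^2$. The second summand has norm $O(1)$. Hence (4.8) and (4.10) give
$$
\|u_\eta-u_0\|\lesssim\eta L+\eta^2L^2,
$$
which is (1.4).

In (4.11) we have $\|X\|\lesssim(\eta L)^{1/2}+\eta L$, by (4.5). Since $\eta L\le(\eta L)^{1/2}+(\eta L)^2$, (1.5) follows. ∎

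### 5.1. A Hardy inequality for the periodic operator

Let $P^\#=-\nabla\cdot\hat A^\eta\nabla-\hat n^\eta$ on all of $\mathbb R^d$, and let $m_0(t)=(1+|t|)^{-2}$.

**Lemma 5.2.** Let $t=x\cdot e-t_0$, where $|e|=1$. If $\eta\le c$ and $w\in H^1(\mathbb R^d)$ vanishes for $t<0$, then $\|m_0(t)w\|\lesssim\|P^\#w\|_{H^{-1}}$.

*Proof.* Let $\lambda_1(\theta)\le\lambda_2(\theta)\le\dots$ be the eigenvalues of $-\hat n^{-1}(\nabla+i\theta)\cdot\hat A(\nabla+i\theta)$ on the unit torus. The eigenvalue $\lambda_1(0)=0$ is simple. So for small $|\theta|$, $\lambda_1$ is analytic and $\lambda_2\ge c$ (compare [CV]). By the min-max principle $\lambda_1(\theta)\asymp|\theta|^2$, and hence $\nabla^2\lambda_1\succeq cI$ near $0$.

Fix a large $K$, to be chosen below, and let $\eta$ be small in terms of $K$. On $\{|\xi|\le K\}$, the function $\lambda(\xi)=\eta^{-2}\lambda_1(\eta\xi)$ satisfies $\lambda\asymp|\xi|^2$ and $\nabla^2\lambda\succeq cI$, with constants independent of $K$. Moreover $\eta^{-2}\lambda_2(\eta\xi)\ge2$ there.

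The operator $\mathcal L=-(\hat n^\eta)^{-1}\nabla\cdot\hat A^\eta\nabla$ is self-adjoint in $L^2(\hat n^\eta dx)$, and
$$
\|P^\#w\|_{H^{-1}}\asymp\|(\mathcal L+1)^{-1/2}(\mathcal L-1)w\| .
$$
In the Bloch decomposition, the fibre of $w$ at $\xi$ has norm $\gtrsim|\hat w(\xi)|$, where $\hat w$ is the Fourier transform. The spectral theorem in each fibre gives
$$
\int_{|\xi|\le K}|\lambda(\xi)-1|^2|\hat w(\xi)|^2\,d\xi\le C_K\|P^\#w\|_{H^{-1}}^2 . \tag{5.1}
$$

Write $\xi=\xi'+\tau e$ with $\xi'\perp e$, and fix $\xi'$. There are real numbers $\tau_1,\tau_2$ with $|\tau_1-\tau_2|\lesssim1$ such that
$$
|\lambda(\xi)-1|\gtrsim|\tau-\tau_1||\tau-\tau_2|\qquad(|\xi|\le K). \tag{5.2}
$$
Indeed, if $\lambda-1$ takes a negative value on this segment, let $\tau_1,\tau_2$ be its two zeros. Otherwise let $\tau_1=\tau_2$ be its minimizer. In both cases (5.2) follows from uniform convexity.

Next let $Y\in H^2(\mathbb R)$ and $h=(-i\partial_t-\tau_1)(-i\partial_t-\tau_2)Y$. Multiplying by a unimodular exponential reduces this equation to $Y''+\kappa^2Y=-h$, with $\kappa$ real and bounded. Then
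$$
|Y(t)|\le|Y(0)|+|t||Y'(0)|+|t|\,\Big|\int_0^t|h|\Big|,\qquad|Y(0)|+|Y'(0)|\lesssim\|Y\|_{(-1,0)}+\|h\| .
$$
Hardy's inequality therefore gives
$$
\|m_0Y\|\lesssim\|h\|+\|Y\|_{(-1,0)}. \tag{5.3}
$$

Let $\hat w_K(\xi)=\beta(\xi/K)\hat w(\xi)$, where $\beta\in C_c^\infty(B_1)$ and $\beta(0)=1$. Apply (5.3) for each $\xi'$, and use (5.1) and (5.2). Since $w=0$ for $t<0$, we obtain
$$
\|m_0w\|\le C_K\|P^\#w\|_{H^{-1}}+C\|m_0(w-w_K)\|,
$$
with $C$ independent of $K$. Because $m_0(t)\le(1+|s|)^2m_0(t+s)$, we have $\|m_0(w-w_K)\|\lesssim K^{-1}\|m_0\nabla w\|$. Testing $P^\#w$ with $m_0^2w$ gives $\|m_0\nabla w\|\lesssim\|m_0w\|+\|P^\#w\|_{H^{-1}}$. Choosing $K$ large completes the proof. ∎

**Lemma 5.3.** If $\eta,\delta\le c$ and $u$ solves the oscillating problem with data $f$, then, uniformly in $\delta$,
$$
\|m\vartheta u\|\lesssim\delta^{-3/2}\|u\|_{\Sigma_{3\delta}}+\|f\|+L^{-1/2}\|u\|_{H^1(B_L)} .
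$$

*Proof.* We first show that if $w\in H^1(\mathbb R^d)$ is supported in $D$, or in the complement of $\overline D$, then
$$
\|mw\|\lesssim\|P_\eta w\|_{H^{-1}}+L^{-1/2}\|w\|_{H^1}. \tag{5.4}
$$
Take a partition of unity $\sum\phi_j^2=1$ at scale $L^{1/2}$, with bounded overlap. If $\operatorname{supp}\phi_j$ is at distance at least $L^{1/2}$ from $\Gamma$, then $m\le L^{-1}$ on it.

Otherwise, by the tangent ball condition, the signed distance to $\Gamma$ differs on $\operatorname{supp}\phi_j$ by $O(1)$ from the signed distance to a tangent plane. So $\phi_jw$ is supported in a half-space $\{t\ge0\}$, and $m\lesssim m_0(t)$ on its support. Lemma 5.2, for the patterns $(\hat A,\hat n)$ or $(I,1)$, gives $\|m\phi_jw\|\lesssim\|P_\eta(\phi_jw)\|_{H^{-1}}$.

For any Lipschitz $\phi$,
$$
P_\eta(\phi w)=\phi P_\eta w-A_\eta\nabla\phi\cdot\nabla w-\nabla\cdot(wA_\eta\nabla\phi). \tag{5.5}
$$
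Since $|\nabla\phi_j|\lesssim L^{-1/2}$, summing the squares proves (5.4).

Now apply (5.4) to $\phi\vartheta u$. Here $\phi$ vanishes on $\Sigma_\delta$ and on one side of $\Gamma$, equals $1$ on the other side outside $\Sigma_{2\delta}$, and satisfies $|\nabla\phi|\lesssim\delta^{-1}$. By (5.5) and (4.1),
$$
\|P_\eta(\phi\vartheta u)\|_{H^{-1}}\lesssim\|f\|+L^{-1}\|u\|_{H^1}+\delta^{-1/2}\|\nabla u\|_{\Sigma_{2\delta}}+\delta^{-1}\|u\|_{\Sigma_{2\delta}} .
$$
Caccioppoli's inequality gives $\|\nabla u\|_{\Sigma_{2\delta}}\lesssim\delta^{-1}\|u\|_{\Sigma_{3\delta}}+\delta\|f\|$. Adding the estimates for the two sides of $\Gamma$ and the contribution of $\Sigma_{2\delta}$ proves the lemma. ∎

### 5.2. Proof of Proposition 5.1

Suppose that the proposition is false. Then there is a sequence of solutions with
$$
\eta\to0,\qquad N=1,\qquad L\|f\|\to0 .
$$
By continuity in $k$, $C_H$ is bounded when $L$ is bounded. Part 1 of Theorem 1.3 therefore forces $L\to\infty$. We show that $N\to0$.

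**Step 1: a comparison function.** Use the weight $\omega=(1+Lm^2)^{1/2}$. Let $g=g[u]$, so that $\vartheta u=G_\eta g$ and $\|\omega g\|\lesssim1$. Put
$$
e=Eg,\qquad v=u-\vartheta e .
$$
Then $v=G_0g$ where $\vartheta=1$, and $v=u$ near and outside $\Gamma_L$. The distribution $(P_0+\Lambda)e=(P_0-P_\eta)u$ is supported in $\overline D$. Hence
$$
P_0v=h:=f+\Lambda\vartheta e+[\Delta,\vartheta]e .
$$
By Lemma 4.1,
$$
\|G_0g\|_{\omega,2}+\|\omega v\|_{B_L}+\|\omega\nabla v\|_{B_L}\lesssim1,\qquad\|\omega e\|+\|e\|_{H^1(\mathbb R^d\setminus\overline D)}+\|\omega h\|\to0 . \tag{5.6}
$$

Apply (4.7) with the weight that equals $m$ in $D$ and $\min\{m^{-1},(1+2L)^2\}$ outside $D$. This gives $\|m^{-1}e\|_{B_L\setminus D}\lesssim\eta^{1/2}L^{-1/2}$. Since $\|m\nabla v\|_{B_L}\lesssim L^{-1/2}$, it follows that
$$
\int_{B_L\setminus D}|h|\big(L|\nabla v|+|v|\big)\to0 . \tag{5.7}
$$

Let $v_+$ and $v_-$ denote the exterior and interior traces on $\Gamma$. The transmission conditions give $|\nabla v_+|\asymp|\nabla v_-|$. By (4.1) and (5.6),
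$$
\mathcal K:=L\int_\Gamma\big(|v|^2+|\nabla v_+|^2\big)\lesssim1 .
$$

**Step 2: the lattice multiplier.** We claim that
$$
\operatorname{Re}\int_Dh\,\overline{Mv}\to0, \tag{5.8}
$$
where $M$ is as in Lemma 2.2(a).

Let $\psi\in C_c^\infty(D)$ vanish on $\Sigma_1$, equal $1$ on $D\setminus\Sigma_2$, and have bounded derivatives. Put $Z=\psi x$. The derivatives of $Z$ of orders one to three are $O(\omega^2)$. Define
$$
\mathsf D_jw=\frac{w(\cdot+\eta e_j)-w(\cdot-\eta e_j)}{2\eta},
$$
$$
M_\eta w=Z_j\mathsf D_jw+\mathsf D_j(Z_jw),\qquad T_\eta w=(\nabla Z_j)\mathsf D_jw+\mathsf D_j(w\nabla Z_j).
$$
Define $M_0,T_0$ in the same way, with $\partial_j$ in place of $\mathsf D_j$. All these operators involve only values in $D\setminus\Sigma_{1/2}$, where $\zeta=1$.

The operator $M_\eta$ is skew-symmetric and commutes with multiplication by every $p^\eta$. Also $\nabla M_\eta w=M_\eta\nabla w+T_\eta w$. Test the equation for $u$ with $M_\eta u$, test the equation for $v$ with $M_0v$, and take real parts. This gives the exact identities
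$$
\operatorname{Re}\int\hat A^\eta\nabla u\cdot\overline{T_\eta u}=\operatorname{Re}\int f\,\overline{M_\eta u},\qquad\operatorname{Re}\int A^H\nabla v\cdot\overline{T_0v}=\operatorname{Re}\int h\,\overline{M_0v}. \tag{5.9}
$$
The first right-hand side is $O(L\|f\|)$, which tends to $0$.

We now compare the left-hand sides, which involve only derivatives of $Z$. We have $\|\omega^{-1}T_\eta w\|\lesssim\|w\|_{\omega,1}$. With $U$ as in §4.2,
$$
T_\eta u-T_0v=T_\eta(u-U)+\eta\chi_j^\eta T_\eta(\partial_jv)+(T_\eta-T_0)v .
$$
Lemma 4.1 therefore gives $\|\omega^{-1}(T_\eta u-T_0v)\|\lesssim\eta^{1/2}$, while $\|\omega\nabla u\|_D\lesssim1$. Next, in $D\setminus\Sigma_{1/2}$,
$$
\hat A^\eta\nabla u-A^H\nabla v=\hat A^\eta\nabla(u-U)+\eta\chi_j^\eta\hat A^\eta\nabla\partial_jv+(\mathsf B^\eta-A^H)\nabla v .
$$
Integrate this against $\overline{T_0v}$, using
$$
|T_0v|+|\nabla T_0v|\lesssim\omega^2(|v|+|\nabla v|+|\nabla^2v|).
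$$
The first two terms contribute $O(\eta^{1/2})$ by Lemma 4.1. The third contributes $O(\eta)$ by (4.3).

The left-hand sides in (5.9) thus differ by $O(\eta^{1/2})$, and so $\operatorname{Re}\int h\overline{M_0v}\to0$. In $D$ we have $|Mv-M_0v|\lesssim\omega^2(|v|+|\nabla v|)$. Hence (5.6) gives (5.8).

**Step 3: the Morawetz inequality.** The transmission conditions give $\nabla v_+=\nabla v_-+s\nu$, where $s=(A^H-I)\nabla v_-\cdot\nu$. Substituting this in the definition of $Q$ gives $(Q_+-Q_-)\cdot\nu=(x\cdot\nu)\mathcal J$, with
$$
\mathcal J=(1-n^H)|v|^2+(A^H-I)\nabla v_-\cdot\nabla\bar v_-+|s|^2 .
$$
Integrate Lemma 2.2(a) over $D$ and over $B_L\setminus\overline D$. Since $v=u$ near $\Gamma_L$, the flux through $\Gamma_L$ is at most $2L\|f\|\|u\|$, by (2.2) and (2.3). With (5.7) and (5.8), we obtain
$$
c\|v\|_{H^1(B_L)}^2+\int_\Gamma(x\cdot\nu)\mathcal J\le o(1),\qquad\Big|\int_\Gamma Q_-\cdot\nu\Big|\lesssim\|v\|_{H^1(D)}^2+o(1). \tag{5.10}
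$$

**Step 4: $\mathcal K\to0$ in case (ii).** Here $\mathcal J\ge0$ and $x\cdot\nu\ge cL$. So (5.10) gives $\|v\|_{H^1}\to0$, $L\int_\Gamma\mathcal J\to0$, and $\int_\Gamma Q_+\cdot\nu\to0$.

We claim that $L\|\nabla_\Gamma v\|_\Gamma^2\to0$. By hypothesis, either $A^H-I$ is positive definite or $n^H<1$. In the first case the claim is immediate. In the second case $L\|v\|_\Gamma^2\to0$, while $L\|v\|_{H^{3/2}(\Gamma)}^2\lesssim1$ by (5.6) and the trace theorem. The claim then follows by interpolation. (The norms on $\Gamma$ are taken in charts of fixed size.)

Finally,
$$
Q_+\cdot\nu=(x\cdot\nu)\big(|\partial_\nu v_+|^2+|v|^2-|\nabla_\Gamma v|^2\big)+\operatorname{Re}\big((2x\cdot\nabla_\Gamma\bar v+(d-1)\bar v)\,\partial_\nu v_+\big).
$$
Since $\mathcal K\lesssim1$ and $L\to\infty$, integrating this over $\Gamma$ gives $\mathcal K\to0$.

**Step 5: $\mathcal K\to0$ in case (i).** Put
$$
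\mathcal I=L\int_\Gamma\big(|\partial_\nu v_+|^2+|v|^2-|\nabla_\Gamma v|^2\big).
$$
We show that $\limsup\mathcal I\le0$ and that $c\mathcal K\le\mathcal I+o(1)$.

The signed distance to the boundary of $L^{-1}D$, taken positive outside, is convex. Mollify it at a small scale $\delta$. Let $\varphi_0$ be a regularized maximum of the result and $K(|x|^2-r_*^2)$, where $r_*<1$, $L^{-1}\overline D\subset B_{r_*}$, and $K$ is large.

Then $\varphi=L^2\varphi_0(x/L)$ is smooth and convex, and $|\nabla^j\varphi|\le C_\delta L^{2-j}$ in $B_L$. Moreover $\nabla\varphi=L(\nu+O(\delta))$ on $\Gamma$, and $\nabla\varphi=2Kx$ near $\Gamma_L$.

Integrate Lemma 2.2(b) over $B_L\setminus\overline D$. By (2.2), (2.3) and (5.7), $\int_\Gamma Q_\varphi\cdot\nu\le o(1)$. This integral equals $\mathcal I+O(\delta)+o(1)$, because $\mathcal K\lesssim1$. Since $\delta$ is arbitrary, $\limsup\mathcal I\le0$.

For the second claim, consider first a flat interface $\{t=0\}$, with coordinates $x=(y,t)$ and exterior $\{t>0\}$. Let $w\in H^1$ be compactly supported and piecewise $H^2$. Suppose that $P_0w=\tilde h$ on each side, and that the conormal derivative of $w$ has jump $\jmath$. Take the Fourier transform in $y$, and put
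$$
\alpha=\hat w(\xi,0),\qquad\beta=\partial_t\hat w(\xi,0+),\qquad r=\|m_0\hat{\tilde h}(\xi,\cdot)\|_{L^2(\mathbb R)}+|\hat\jmath(\xi)| .
$$
We claim that
$$
c\big((1+|\xi|^2)|\alpha|^2+|\beta|^2\big)\le|\beta|^2+(1-|\xi|^2)|\alpha|^2+Cr^2 . \tag{5.11}
$$
Define
$$
\kappa^2=(A^H\nu\cdot\nu)\Big(\min_{\tau\in\mathbb R}A^H(\xi,\tau)\cdot(\xi,\tau)-n^H\Big).
$$
Since $A^H-n^HI$ is positive definite, there is a $c_0>0$ such that $\kappa\asymp|\xi|$ for $|\xi|\ge1-c_0$. We distinguish three ranges.

- If $|\xi|\le1-c_0$, then (5.11) is immediate.
- If $|\xi|\ge1-c_0$, test the ordinary differential equation on $t<0$ with its decaying homogeneous solution. This gives $\beta=\kappa\alpha+O(r)$. Thus $|\alpha|\lesssim|\beta|+r$, which proves (5.11) for $1-c_0\le|\xi|\le1+c_1$ with $c_1$ small.
- If $|\xi|\ge1+c_1$, the equation on $t>0$ also gives $\beta=-\sqrt{|\xi|^2-1}\,\alpha+O(r)$. Hence $|\xi||\alpha|+|\beta|\lesssim r$, and (5.11) holds again.

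Now take a partition of unity $\sum\phi_j^2=1$ at scale $\ell=L^{1/4}$. On each patch that meets $\Gamma$, after a rigid motion, $\Gamma$ is a graph $t=\gamma(y)$ with $|\nabla\gamma|+|\nabla^2\gamma|\lesssim\ell^{-1}$. Apply (5.11) to $w(y,t)=(\phi_jv)(y,t+\gamma(y))$. For this function $m_0\asymp m$ on the support, and
$$
\tilde h=\phi_jh+O(\ell^{-1})(|v|+|\nabla v|+|\nabla^2v|),\qquad\jmath=O(\ell^{-1})(|v|+|\nabla v_+|).
$$
Integrate in $\xi$, sum over the patches, and multiply by $L$. By (5.6),
$$
c\mathcal K\le\mathcal I+C\big(\|\omega h\|^2+\ell^{-1}\big)=\mathcal I+o(1).
$$
Hence $\mathcal K\to0$.

**Step 6: conclusion.** In both cases $\mathcal K\to0$, and so (5.10) gives $\|v\|_{H^1}\to0$. Then $\|u\|\le\|v\|+\|e\|\to0$, and (2.1) gives $\|u\|_{H^1}\to0$.

Fix a small $\delta$. Taylor's formula along the normals to $\Gamma$, together with (5.6), gives
$$
L^{1/2}\|u\|_{\Sigma_{3\delta}}\lesssim\|\omega e\|+\mathcal K^{1/2}+\delta^2L^{1/2}\|\nabla^2v\|_{\Sigma_{3\delta}\setminus\Gamma}\lesssim o(1)+\delta^2 .
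$$
By Lemma 5.3, $\limsup L^{1/2}\|m\vartheta u\|\lesssim\delta^{1/2}$. Since $\delta$ is arbitrary, $N\to0$. This contradicts $N=1$. ∎

## 6. Proof of Theorem 1.5

Let $\hat n(y_1)=q(3\pi y_1)$ for $0\le y_1<1$, with $q$ as in §3.2. Fix a real nonzero $\Psi\in C_c^\infty(L^{-1}D)$.

*Part 1.* At $\kappa=3\pi$, the monodromy matrix of $\phi''+\kappa^2\hat n\phi=0$ has the eigenvalue $-1/2$. This value of $\kappa$ therefore lies in an open spectral gap. Let $\kappa_*$ be the upper endpoint of the gap. At an endpoint of an open gap, the monodromy matrix is a nontrivial Jordan block with eigenvalue $\pm1$ [Ea, Chapter 2].

So, for $\eta=\kappa_*$, the equation $\phi''+\hat n^\eta\phi=0$ has solutions $\phi\ne0$ and $x_1\phi+\phi_1$, with $\phi$ and $\phi_1$ both $2\eta$-periodic. In particular $\phi_1''+\hat n^\eta\phi_1=-2\phi'$. Put
$$
w=\Psi(x/L)\phi(x_1)+L^{-1}(\partial_1\Psi)(x/L)\phi_1(x_1).
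$$
The terms of order $L^{-1}$ in $P_\eta w$ cancel, so $\|P_\eta w\|\lesssim L^{d/2-2}$. Since $\|w\|\gtrsim L^{d/2}$, we conclude that $C_\varepsilon\gtrsim L^2$.

*Part 2.* Let $u_0=\Psi(x/L)\exp(i\sqrt{n^H}x_d)$ and $f=P_0u_0$. Then $\|f\|\asymp L^{d/2-1}$. Let $\mu$ be a periodic solution of $-\mu''=\hat n-n^H$, and put $z=(1+\eta^2\mu^\eta)u_0$. Direct calculation gives
$$
P_\eta z=(1+\eta^2\mu^\eta)f-\eta^2(\hat n^\eta-n^H)\mu^\eta u_0-2\eta(\mu')^\eta\partial_1u_0 .
$$
Hence $\|P_\eta z\|\lesssim(L^{-1}+\eta^2)L^{d/2}$. On the other hand,
$$
\int(u_\eta-u_0)\overline{P_\eta z}=\int(\hat n^\eta-n^H)(1+\eta^2\mu^\eta)\Psi(x/L)^2=\eta^2L^d\big(\langle|\mu'|^2\rangle\|\Psi\|^2+O(L^{-1})\big).
$$
The last equality follows by integrating the mean-zero periodic factors by parts. Since $\hat n$ is not constant, $\langle|\mu'|^2\rangle>0$. For large $L$ we therefore have
$$
\|u_\eta-u_0\|\gtrsim\frac{\eta^2L}{1+\eta^2L}\,L\|f\| .\qquad∎
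$$
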